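\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathtools,microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm e}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{The True Order of Exterior Power Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that $\max_{2\leq k\leq n+1}|\sum_j z_j^k|$ is at least a positive absolute constant whenever $z_1,\dots,z_n\in\C$ have modulus at least $1$. This is the correct order in Erd\H{o}s Problem 973, where the best previous lower bound was $\exp(-(1+o(1))\sqrt n\log n)$. More generally, the maximum over $m+1\leq k\leq m+n$ is at least $\e^{-Cm^2}$ for all $m$ and $n$. A construction shows that the exponent $m^2$ is optimal once $n$ is large in terms of $m$.
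\end{abstract}
\maketitle

\section{Introduction}

Given positive integers $m$ and $n$, put
\[
 p_k=p_k(z)=\sum_{j=1}^n z_j^k,
 \qquad
 \Delta_{n,m}=\inf_{\substack{z_1,\dots,z_n\in\C\\ |z_j|\geq1}}\ \max_{m+1\leq k\leq m+n}|p_k(z)|,
 \qquad
 \Delta_n=\Delta_{n,1}.
\]
The additional condition $z_1=1$ would not change the infimum, because all the points can be divided by one of least modulus. For the unshifted range $1\leq k\leq n$, Tur\'an showed that the infimum is $1$; see~\cite{Turan84}. A question of Erd\H{o}s~\cite[p.~213]{Erdos65}, which is Problem~7.3 in~\cite{Hayman74} and Problem~973 in~\cite{Bloom973}, asks whether a shift by one already makes it exponentially small in $n$.

Tur\'an's first main theorem yields $\Delta_n\geq(2\e)^{-(1+o(1))n}$, and Turturean lowered the base to $1.0615\ldots$, as reported in~\cite{LYZ}. Luo, Yang and Zhu~\cite{LYZ} answered the question negatively by proving $\Delta_n\geq\e^{-o(n)}$. Tan, Wang, Huang and Chen~\cite[Corollary~3.2]{TWHC} then obtained
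\[
 \Delta_n\geq\exp\bigl(-(1+o(1))\sqrt n\log n\bigr).
\]
Both papers leave open whether $\Delta_n$ is bounded away from zero. We prove that it is, that the same holds for every shift, and we find how the bound depends on the shift.

\begin{theorem}\label{thm:main}
There are absolute constants $c,C>0$ with the following properties.
\begin{enumerate}
\item[(a)] For all $m,n\geq1$ and all $z_1,\dots,z_n\in\C$ with $|z_j|\geq1$,
\[
 \max_{m+1\leq k\leq m+n}\Bigl|\sum_{j=1}^n z_j^k\Bigr|\geq\e^{-Cm^2}.
\]
\item[(b)] For each $m\geq1$ there is $n_0(m)$ such that $\Delta_{n,m}\leq C\e^{-cm^2}$ for all $n\geq n_0(m)$.
\end{enumerate}
Moreover, $c\leq\Delta_n\leq2$ for every $n\geq1$.
\end{theorem}

Some ideas come from these two papers. For $m=1$, the first identity in~\eqref{eq:ode} below is a form of the projected Newton identity in~\cite[Proposition~3.1]{TWHC}. That paper also normalizes at an extremal point and integrates the identity as a differential equation. Our final contradiction is the one used in~\cite{LYZ}: a logarithmic derivative that decays at infinity cannot stay near a nonzero constant. Among classical devices, we use a rescaling like that in Zalcman's lemma~\cite{Zalcman}, the argument of Ehlich and Zeller~\cite{EZ} for polynomials bounded at consecutive integers, and a Cauchy integral of Mittag-Leffler type.

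For part~(a) we compare $\sum_j(1-z_jt)^{-1}$ with its Taylor polynomial of degree $m$, on disks just outside the unit circle. If the power sums are small, the two functions are close on a first, carefully chosen disk. Markov's inequality then forces the polynomial to be almost constant on a much larger disk; this is the source of the exponent $m^2$. A separation of frequencies uses that information to double the original disk \emph{with no loss of accuracy}. The step can therefore be repeated any number of times, and $n$ never enters the estimates. For part~(b) we truncate the Taylor series of $(1-t/t_0)^m\e^{P(t)}$, where $\deg P\leq m$. We choose $P$ so that $m$ zeros of the truncation stay close to $t_0$ and the others have smaller modulus, and we discard those $m$ zeros.

Throughout, $s=x+iy$. The letters $c,C$ denote positive absolute constants that may change from line to line, and other dependence is shown by subscripts. We use Harnack's inequality and the two-constants theorem as in~\cite{Ransford}. For a positive harmonic function $U$ on $\{x>0\}$, the former gives
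\begin{equation}\label{eq:harnack}
 \frac{x}{|s+1|^2}\,U(1)\leq U(s)\leq\frac{|s+1|^2}{x}\,U(1),
 \qquad |\nabla U(s)|\leq\frac{U(s)}x.
\end{equation}

\section{The residual and its natural scale}\label{sec:residual}

In Sections~\ref{sec:residual}--\ref{sec:lower} we assume that
\begin{equation}\label{eq:hypothesis}
 |z_j|\geq1\quad(1\leq j\leq n),
 \qquad
 |p_k|\leq\eps\leq1\quad(m<k\leq m+n).
\end{equation}
With $p_0=n$, define
\[
 f(s)=\prod_{j=1}^n(\e^{-s}-z_j),
 \qquad
 q(s)=\sum_{k=0}^mp_k\e^{ks},
 \qquad
 g(s)=\sum_{k=m+1}^{m+n}p_k\e^{ks}.
\]
The function $f$ has no zero with $x>0$. Write $gf=S+K$, where $S$ consists of the terms $\e^{js}$ with $j\leq m$ and $K$ of those with $j>m$. Let
\[
 M=\sup_{x>0}x^{1/4}|f'(s)|.
\]
If $s,s'$ lie in the closed right half-plane, we may join them by moving a distance $|s-s'|$ to the right, then across, and then back. Integrating $f'$ along this path gives
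\begin{equation}\label{eq:holder}
 |f(s)-f(s')|\leq CM|s-s'|^{3/4}.
\end{equation}

\begin{lemma}\label{lem:residual}
We have
\begin{equation}\label{eq:ode}
 f'+qf=-S,\qquad f'+(q+g)f=K.
\end{equation}
Furthermore,
\begin{align*}
 |S(s)|&\leq C\eps M\e^{mx}x^{-1/4}&&(0<x\leq1),\\
 |K(s)-f(iy)g(s)|&\leq C\eps M|x|^{-1/4}&&(-1\leq x<0).
\end{align*}
\end{lemma}

\begin{proof}
Far to the left, $-f'/f=\sum_j(1-z_j\e^s)^{-1}=\sum_{k\geq0}p_k\e^{ks}$, so
\[
 -f'-qf=gf+f\sum_{k>m+n}p_k\e^{ks}.
\]
All exponents on the left are at most $m$, and all exponents in the last term exceed $m$. This gives~\eqref{eq:ode}.

A rotation of the $z_j$ translates $s$ vertically and preserves each $|p_k|$, so for the estimates we may take $y=0$. Put
\[
 \Psi(\theta)=\frac{f(i\theta)-f(0)}{1-\e^{i\theta-x}}.
\]
The product $f(0)g$ contributes only to $K$. Expressing the coefficients of $g\cdot(f-f(0))$ as Fourier integrals and summing a geometric series, we find that
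\[
 \frac{\e^{mx}}{2\pi}\int_{-\pi}^{\pi}g(i\theta)\e^{-im\theta}\Psi(\theta)\,d\theta
 =\e^{mx}\sum_{j=1}^np_{m+j}\widehat\Psi(-j)
\]
equals $S(x)$ if $x>0$, and $f(0)g(x)-K(x)$ if $x<0$. It suffices to prove $\sum_{j\neq0}|\widehat\Psi(j)|\leq CM|x|^{-1/4}$. For this we follow the proof of Bernstein's theorem on absolutely convergent Fourier series.

Let $|\theta|\leq\pi$ and $0<\tau\leq1$. The modulus of the denominator of $\Psi$ is comparable to $|x|+|\theta|$. Hence~\eqref{eq:holder} gives $|\Psi(\theta)|\leq CM(|x|+|\theta|)^{-1/4}$, and
\[
 |\Psi(\theta+\tau)-\Psi(\theta)|\leq\frac{CM\tau^{3/4}}{|x|+|\theta|}
 \qquad\text{if }|x|+|\theta|\geq2\tau.
\]
The remaining values of $\theta$ occur only if $|x|<2\tau$, and they contribute at most $CM^2\tau^{1/2}$ to the square integral of this difference. Thus
\[
 \|\Psi(\cdot+\tau)-\Psi\|_2\leq CM\tau^{3/4}(|x|+\tau)^{-1/2}.
\]
By Parseval's identity and the Cauchy--Schwarz inequality,
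\[
 \sum_{1/\tau\leq|j|<2/\tau}|\widehat\Psi(j)|\leq CM\tau^{1/4}(|x|+\tau)^{-1/2}.
\]
Summing over $\tau=1,\frac12,\frac14,\dots$ completes the proof.
\end{proof}

The supremum defining $M$ is positive and is attained. After a rotation, it is attained at a real point $d>0$. Since $\e^sf'(s)$ is a polynomial in $\e^{-s}$, the quantity $\e^x\max_y|f'(s)|$ is nonincreasing in $x$, and therefore $d\leq1/4$.

We now take $d$ as the unit of length. From here on, $f,q,g,S,K$ denote the functions
\[
 \frac{f(ds)}{f(d)},\qquad d\,q(ds),\qquad d\,g(ds),\qquad
 \frac{d\,S(ds)}{f(d)},\qquad\frac{d\,K(ds)}{f(d)}.
\]
The identities~\eqref{eq:ode} are unchanged, and $f(1)=1$. Put
\[
 \ell=-f'/f,\qquad h=\ell-q=S/f,\qquad a=|\ell(1)|>0.
\]
Then $x^{1/4}|f'(s)|$ has its maximum $a$ at $s=1$, and~\eqref{eq:holder} holds with $a$ in place of $M$. Lemma~\ref{lem:residual} and a geometric series give
\begin{align}
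 |S(s)|&\leq C\eps a\e^mx^{-1/4}&&(0<x\leq1/d),\label{eq:S}\\
 |K(s)-f(iy)g(s)|&\leq C\eps a|x|^{-1/4}&&(-1/d\leq x<0),\label{eq:K}\\
 |g(s)|&\leq\eps/|x|&&(x<0).\label{eq:g}
\end{align}

\begin{lemma}\label{lem:ell}
We have $a\leq C$ and
\begin{equation}\label{eq:critical}
 \ell(1)-\frac{\ell'(1)}{\ell(1)}=\frac14.
\end{equation}
Also,
\begin{equation}\label{eq:ell}
 |\ell(s)|\leq Ca\frac{|s+1|^2}{x^2}\quad(x>0),
 \qquad
 |\ell(s)|\leq Ca\e^{-dx}\quad\Bigl(x\geq\frac1{2d}\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
Take the branch of $\log f$ on $\{x>0\}$ that vanishes at $1$. By~\eqref{eq:holder}, $|f|\leq1+Ca$ on $|s-1|<1$. Carath\'eodory's inequality then gives $a\leq2\log(1+Ca)$, so $a\leq C$. The gradient of $\frac14\log x+\log|f'|$ vanishes at $1$. This says that $f''(1)/f'(1)=-1/4$, which is~\eqref{eq:critical}.

By~\eqref{eq:holder} again, $\log|f|\leq Ca|s+1|^{3/4}$. Hence $U=Ca\Re\bigl((s+1)^{3/4}\bigr)-\log|f|$ is positive and harmonic for a suitable $C$, and $U(1)\leq Ca$. The first bound in~\eqref{eq:ell} follows from~\eqref{eq:harnack}. In particular, $|\ell|\leq Ca$ for $x=1/(2d)$ and $|y|\leq\pi/d$. Since $\ell$ is a holomorphic function of $\e^{-ds}$ in the unit disk and vanishes at the center, Schwarz's lemma gives the second bound.
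\end{proof}

\section{Polynomial rigidity}

Write $D_\rho=\{s:|s-\rho|\leq\rho/2\}$. A sufficiently accurate approximation of $\ell$ by $q$ on one such disk is possible only if $q$ is almost constant.

\begin{proposition}\label{prop:rigidity}
For every $T\geq2$ there is $C_T>0$ with the following property. If $1\leq\rho\leq1/d$ and $|h|\leq a\exp(-C_Tm^2)$ on $D_\rho$, then
\begin{align}
 |h(s)|&\leq a/T&&(|s|\leq T\rho,\ x\geq\rho/T),\label{eq:h-small}\\
 |q(s)-q(0)|&\leq a/T&&(|s|\leq T\rho).\label{eq:q-flat}
\end{align}
\end{proposition}

\begin{proof}
Let $\delta=\exp(-C_Tm^2)$ and $\lambda=\e^{d\rho}-1\in[d\rho,2d\rho]$. In the variable $w=(\e^{ds}-1)/\lambda$, the function $q$ is a polynomial of degree at most $m$. Note that $|w|\leq\e^{|s|/\rho}$.

The inverse map $s=d^{-1}\log(1+\lambda w)$ sends $\{\Re w>0\}$ into $\{x>0\}$, with derivative at most $2\rho$ in modulus. If $|\lambda w|\leq2$, then $x\geq\frac12\rho\Re w$ and $|s|\leq2\rho|w|$. If $|\lambda w|>2$, then $x\geq1/(2d)$. In both cases~\eqref{eq:ell} gives
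\begin{equation}\label{eq:ell-w}
 |\ell|\leq Ca\,|w+1|^2/(\Re w)^2\qquad(\Re w>0).
\end{equation}
The disk $|w-1|\leq1/4$ is mapped into $D_\rho$. On it $|h|\leq\delta a$ and $|q|\leq Ca$, so $|q|\leq aC^m(1+|w|)^m$ for all $w$. By the two-constants theorem, each compact subset $X$ of the open right half-plane has constants $C_X,\theta_X>0$ such that
\begin{equation}\label{eq:two-constants}
 |h|\leq aC_X^m\delta^{\theta_X}\qquad(w\in X).
\end{equation}
The same argument in the variable $s/\rho$ proves this bound for $s/\rho\in X$. That gives~\eqref{eq:h-small} when $C_T$ is large.

Let $w_0\geq1$ be a number depending only on $T$, to be fixed below, and set
\[
 w=w_0\frac{1+\xi}{1-\xi},\qquad L=2m^2.
\]
By~\eqref{eq:two-constants}, we may take $C_T$ so large that $|h|\leq2^{-L}a$ for $|\xi|\leq1/2$. The $k$th Taylor coefficient of $h/(1-\xi)$ is then $O(2^{k-L}a)$. By~\eqref{eq:ell-w}, $|\ell/(1-\xi)|\leq Ca(1-|\xi|)^{-2}$ in the unit disk, so the $k$th coefficient of $\ell/(1-\xi)$ is $O((k+1)^2a)$. These implied constants do not depend on $w_0$. Since $(w-w_0)/(2w_0)=\xi/(1-\xi)$, we can write
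\[
 q=\sum_{j=0}^mq_j\Bigl(\frac{w-w_0}{2w_0}\Bigr)^j,
 \qquad
 \frac q{1-\xi}=\sum_{k\geq0}B(k)\xi^k,
 \qquad
 B(k)=\sum_{j=0}^mq_j\binom kj.
\]
From $q=\ell-h$ we get $|B(k)|\leq Ca(k+1)^2$ for the integers $0\leq k\leq L+2$. Hence $|q_0|,|q_1|\leq Ca$, and the polynomial
\[
 B_1(k)=\frac{B(k+2)-q_0-(k+2)q_1}{(k+1)(k+2)}
 =\sum_{j=2}^m\frac{q_j}{j(j-1)}\binom k{j-2}
\]
has modulus at most $Ca$ at $k=0,1,\dots,L$.

Let $\|\cdot\|$ be the maximum norm on $[0,L]$. Markov's inequality states that $\|V'\|\leq(2m^2/L)\|V\|=\|V\|$ for every polynomial $V$ of degree at most $m$. Each point of $[0,L]$ is within $1/2$ of an integer, so $\|B_1\|\leq Ca+\frac12\|B_1\|$. It follows that $B_1$ and all its derivatives have norm at most $Ca$. The number $q_j/(j(j-1))$ is the forward difference of $B_1$ of order $j-2$ at $0$, and so it is an average of $B_1^{(j-2)}$ over $[0,j-2]$. Therefore $|q_j|\leq Caj^2$ for $j\geq2$.

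For $|w|\leq w_0/2$ we conclude that $|q|\leq\sum_j|q_j|(3/4)^j\leq Ca$, with $C$ absolute. If $w_0\geq2\e^T$, Schwarz's lemma now gives $|q(s)-q(0)|\leq Ca\e^T/w_0$ for $|s|\leq T\rho$. A large choice of $w_0$ proves~\eqref{eq:q-flat}.
\end{proof}

\section{Frequency separation and the lower bound}\label{sec:lower}

The bound~\eqref{eq:h-small} is much weaker than the hypothesis that produced it. The following lemma, which is independent of the preceding notation, will restore the lost accuracy.

\begin{lemma}\label{lem:separation}
Let $\eta=2^{-12}$, let $r$ be sufficiently large, and let $\eps>0$ be sufficiently small. Suppose that $A$ is holomorphic and zero-free on $\{x<0\}$, with $|A'/A|\leq\eps/|x|$. Suppose that $R$ is entire, $R(1)=1$, and that for some $\gamma\in\C$,
\[
 |R|\leq\e^{\eta r}\quad(|s|\leq4r),
 \qquad
 |R-\gamma A|\leq\e^{\eta r+x/4}\quad(|s|\leq4r,\ x\leq-1).
\]
Then $|R'/R|\leq C(\eps+\e^{-\eta r})$ on the segment $[1-ir,1+ir]$.
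\end{lemma}

\begin{proof}
Integrating $A'/A$ along a hyperbolic geodesic gives
\begin{equation}\label{eq:A}
 |\log A(u)-\log A(u')|\leq2\eps\log(1+|u-u'|)
 \qquad(\Re u,\Re u'\leq-1).
\end{equation}
Fix $y_0\in[-r,r]$ and let $|s-1-iy_0|\leq1$. Define
\[
 \varphi_\pm(v)=\e^{v^2/r}\Bigl(\frac{\sinh(v/48)}{v/48}\Bigr)^3\frac{\e^{\pm v/8}}v,
 \qquad
 I_s(U)=\frac1{2\pi i}\int_{-1-2ir}^{-1+2ir}U(u)\,(\varphi_+-\varphi_-)(u-s)\,du.
\]
We shall replace the segment by the other three sides of a rectangle whose far side lies on $\Re u=r/32$ or on $\Re u=-r/32$. On the horizontal sides, $\varphi_\pm(u-s)=O(\e^{-r/2})$. On the far sides, the product of the first two factors of $\varphi_\pm$ is $O(\e^{3r/1024})$, because $|\sinh v|\leq|v|\e^{|\Re v|}$. There the factors $\e^{\pm v/8}$ have moduli comparable to $\e^{4r/1024}$ or $\e^{-4r/1024}$.

For $U=R$ and $U=1$, move the integral containing $\varphi_+$ to the left and the one containing $\varphi_-$ to the right. Only the second move crosses the pole at $u=s$. For $U=R-\gamma A$, move both integrals to the left, where $|U|\leq\e^{\eta r-8r/1024}$ on the far side. Each displaced integral is $O(r\e^{\eta r-r/1024})$, and so
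\[
 I_s(R)=R(s)+O(\e^{-2\eta r}),\qquad
 I_s(1)=1+O(\e^{-2\eta r}),\qquad
 I_s(R-\gamma A)=O(\e^{-2\eta r}).
\]
Put $u_0=-1+iy_0$. On the original segment the kernel is $O((1+|u-u_0|)^{-4})$, and~\eqref{eq:A} gives $|A(u)/A(u_0)-1|\leq2\eps|u-u_0|$. Thus $I_s(A)=A(u_0)(I_s(1)+O(\eps))$, and
\[
 R(s)=\gamma A(u_0)\bigl(1+O(\eps+\e^{-2\eta r})\bigr)+O(\e^{-2\eta r}).
\]
The case $y_0=0$, $s=1$ shows that $|\gamma A(-1)|\geq1/2$. By~\eqref{eq:A}, $|\gamma A(u_0)|\geq c/r$ for every $y_0\in[-r,r]$. Hence $R(s)=\gamma A(u_0)(1+O(\eps+\e^{-\eta r}))$ on the disk $|s-1-iy_0|\leq1$. Cauchy's estimate at its center finishes the proof.
\end{proof}

\begin{proposition}\label{prop:lower}
If $C_*$ is a sufficiently large absolute constant, then no configuration satisfies~\eqref{eq:hypothesis} with $\eps=\exp(-C_*m^2)$.
\end{proposition}

\begin{proof}
We choose a large absolute constant $T\geq20$ first and $C_*$ afterwards. The constants $c,C$ below depend on neither. Call $\rho\in[1,1/(2d)]$ \emph{good} if $|h|\leq a\exp(-C_Tm^2)$ on $D_\rho$.

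By~\eqref{eq:ell}, $|\ell|\leq C$ on every segment from $1$ to $D_\rho$, so $|f|\geq\e^{-C\rho}$ on $D_\rho$. Then~\eqref{eq:S} gives $|h|\leq C\eps a\e^{m+C\rho}$ there. Consequently there is an absolute $c_1>0$ such that, for large $C_*$,
\begin{equation}\label{eq:initial}
 \text{every $\rho\in[1,1/(2d)]$ with $\rho\leq c_1\log(1/\eps)$ is good.}
\end{equation}
In particular, $1$ is good. Proposition~\ref{prop:rigidity} gives $|\ell-q(0)|\leq2a/T$ on $D_1$, whence $|\ell'(1)|\leq4a/T$. By~\eqref{eq:critical},
\begin{equation}\label{eq:quarter}
 a=\tfrac14+O(1/T),\qquad q(0)=\tfrac14+O(1/T).
\end{equation}

We claim that if $\rho\leq1/(16d)$ is good, then $2\rho$ is good. Put $r=4\rho$. In view of~\eqref{eq:initial} we may assume that $r\geq c_1\log(1/\eps)$, so $r$ is as large as we wish. By~\eqref{eq:q-flat} and~\eqref{eq:quarter}, $q=\frac14+O(1/T)$ on $|s|\leq5r$. Define the entire functions
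\[
 Q(s)=\int_1^sq,\qquad R=f\e^Q,\qquad A(s)=\exp\Bigl(-\int_{-1}^sg\Bigr).
\]
Then $R(1)=1$, and $|A'/A|\leq\eps/|x|$ for $x<0$ by~\eqref{eq:g}. On the disk $|s|\leq4r$, whose radius is at most $1/d$, we have $Q=(s-1)/4+O(r/T)$. To verify the remaining hypotheses of Lemma~\ref{lem:separation}, we divide this disk into three parts.

Suppose first that $x\geq\rho/T$. Integrate $R'/R=-h$ from $1$ to $\rho$, and then straight to $s$. By~\eqref{eq:h-small}, $|h|\leq C/T$ on this path, except possibly on the interval $[1,\rho/T]$, where $|h|\leq C$ by~\eqref{eq:ell}. Thus $|R(s)|\leq\e^{Cr/T}$.

Suppose next that $-1\leq x\leq\rho/T$. We show that $|f(s)|\leq Cr$, and hence $|R(s)|\leq Cr\e^{Cr/T}$. For $x\geq0$ this follows from~\eqref{eq:holder}. For $x<0$, fix $y$ and put $v(x)=f(x+iy)-f(iy)$. The number $V=\sup_{-1\leq x<0}|x|^{-3/4}|v(x)|$ is finite, and~\eqref{eq:ode} reads
\[
 v'=-qf(iy)-(q+g)v+\bigl(K-f(iy)g\bigr).
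\]
Integrating from $0$ and using $|q|\leq1/2$, \eqref{eq:K} and~\eqref{eq:g}, we get $V\leq Cr+(\frac27+\frac43\eps)V$. So $V\leq Cr$, as needed.

Suppose finally that $x\leq-1$. In this part of the disk $|K|\leq Cr$ by~\eqref{eq:K} and~\eqref{eq:g}, and $1/r\leq|A|\leq r$ by~\eqref{eq:A}. The second identity in~\eqref{eq:ode} says that $(R/A)'=K\e^Q/A$. Integrate it along the segment from $-4r$ to $s$, on which the real part never exceeds $x$. With $\gamma=R(-4r)/A(-4r)$, this gives
\[
 |R(s)-\gamma A(s)|\leq Cr^4\e^{x/4+Cr/T}.
\]
Taking $s=-1$ and using the previous case, we obtain $|\gamma|\leq Cr^4\e^{Cr/T}$. Therefore $|R(s)|\leq Cr^5\e^{Cr/T}$.

For large $T$ and $r$, Lemma~\ref{lem:separation} now applies. It yields $|h|\leq C(\eps+\e^{-\eta r})\leq C\eps^c$ on $[1-ir,1+ir]$. Consider
\[
 H(u)=(1+u^2)^2\,h(1+ru)\qquad(|u|\leq1,\ \Re u\geq0).
\]
On the diameter, $|H|\leq C\eps^c$. On the semicircle, $|1+u^2|=2\Re u$, so $|H|\leq C$ by~\eqref{eq:ell}. The disk $D_{2\rho}$ corresponds to a subset of $|u-\frac12|\leq\frac13$. The two-constants theorem therefore gives $|h|\leq C\eps^c$ on $D_{2\rho}$, with new absolute constants. Since $a\geq1/8$, this is at most $a\exp(-C_Tm^2)$ when $C_*$ is large. The claim is proved, and the choice of $C_*$ does not depend on $\rho$.

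Starting from $1$ and doubling, we reach a good $\rho>1/(16d)$. Proposition~\ref{prop:rigidity} and~\eqref{eq:quarter} give $\ell(T\rho)=\frac14+O(1/T)$, whereas~\eqref{eq:ell} gives $|\ell(T\rho)|\leq C\e^{-T/16}$. These statements are incompatible for large $T$.
\end{proof}

\section{A model Cauchy integral}

We turn to the construction; the notation of Sections~\ref{sec:residual}--\ref{sec:lower} is no longer in force. We first need an entire function of exponential type that imitates $1/s$.

\begin{lemma}\label{lem:b}
There are an integer $N\geq10$, numbers $0<x_0<1$ and $y_0\geq2$, and an entire function $b(s)=\sum_{j\geq0}b_j(-s)^j$ with the following properties.
\begin{enumerate}
\item[(i)] Each $b_j$ is positive, and $(j+1)b_{j+1}/b_j$ increases to $N$.
\item[(ii)] Some polynomial $b_*$ in $1/s$ satisfies $b_*=1/s+O(|s|^{-3})$ at infinity, and $|b-b_*|\leq C\e^{-2x}|s|^{-N}$ for $x\geq-1$.
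\item[(iii)] $\Re b\geq cx/|s|^2$ for $x\geq1$, and $\Re b\leq-c/|s|^2$ for $x=-x_0$, $|y|\geq y_0$.
\item[(iv)] There is a smooth positive function $\vartheta$ on $[x_0,\infty)$, with $\vartheta(x_0)=y_0$ and limit $\pi/N$ at infinity, such that $\Re b(-x\pm i\vartheta(x))<0$ for all $x\geq x_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N\geq10$ be even, and let $\omega$ be the density of a sum of $N$ independent uniform variables on $[-1,1]$. Put
\[
 b(s)=\int_0^N\e^{-\kappa s}\omega(\kappa)\,d\kappa,
 \qquad
 W(s)=b(s)+b(-s)=\Bigl(\frac{\sinh s}s\Bigr)^N.
\]
We show that $b/\omega(0)$ has the stated properties if $N$ is large. The numbers $j!\,b_j$ are the moments of $\omega$ on $[0,N]$, which gives~(i). The function $\omega$ is an even spline of degree $N-1$ and class $C^{N-2}$, with knots at the even integers. Integrating by parts $N$ times gives~(ii), since $\omega'(0)=0$.

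In the rest of this proof, $c$ and $C$ are independent of $N$. The function $b$ is bounded on $\{x\geq0\}$, and $2\Re b(iy)=W(iy)\geq0$. Also $b(1)\geq1/(2\e N)$, because $\omega$ is nonincreasing on $[0,N]$. By~\eqref{eq:harnack},
\begin{equation}\label{eq:Reb}
 \Re b(s)\geq\frac{cx}{N|s+1|^2}\qquad(x>0).
\end{equation}
This proves the first half of~(iii). On $\{x>0\}$ let
\[
 \alpha(s)=\arg\frac{\sinh s}s=y-\arg s+\arg(1-\e^{-2s}).
\]
We have $\partial_y\alpha=\sum_{k\neq0}\Re\,(s-ik\pi)^{-1}>0$. So the equation $\alpha(x+i\vartheta(x))=\pi/N$ defines a smooth positive function $\vartheta$, which tends to $\pi/N$. On its graph $W<0$, and therefore $\Re b(-s)=W(s)-\Re b(s)<0$.

Since $(\sinh s)/s$ is positive on $[0,2i]$, we have $\alpha(x+2i)\leq Cx$ for $0<x\leq1$. We can thus take $x_0=c/N$ with $y_0=\vartheta(x_0)\geq2$, and~(iv) follows. For $x=x_0$ and $|y|\geq2$,
\[
 |W(s)|\leq\Bigl(\frac{\cosh x_0}{|s|}\Bigr)^N\leq\frac{C2^{-N}}{|s|^2},
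 \qquad
 \Re b(s)\geq\frac c{N^2|s|^2},
\]
the latter by~\eqref{eq:Reb}. Fixing a large $N$ proves the second half of~(iii).
\end{proof}

Put $\phi=\pi/(m+1)$. Let $\Gamma$ be the union of the two rays $\{-r\e^{\pm i\phi}:r\geq0\}$, oriented upwards.

\begin{proposition}\label{prop:model}
For every sufficiently large $m$ there is a real polynomial $Q$ of degree $m+1$, in which $(-s)^{m+1}$ has a positive coefficient, such that the functions
\[
 E(s)=(s-3)^m\e^{Q(s)},
 \qquad
 J(s)=\frac1{2\pi i}\int_\Gamma\frac{E(u)}{s-u}\,du\quad(x>0)
\]
satisfy
\[
 \int_\Gamma E(u)\,du\neq0,\qquad
 J(s)\neq0\quad(x\geq1,\ |s-3|\geq1),\qquad
 \Bigl|\frac JE-1\Bigr|\leq\e^{-cm^2}\quad(|s-3|=1).
\]
\end{proposition}

\begin{proof}
Let $\beta$ and $\beta_*$ be the primitives of $-b$ and $-b_*$ that equal $-\log s+o(1)$ as $s\to+\infty$. Then $\beta_*+\log s$ is a polynomial in $1/s$ and is $O(|s|^{-2})$ at infinity. Integration along horizontal rays gives $|\beta-\beta_*|\leq C\e^{-2x}|s|^{-N}$ for $x\geq-1$, $|s|\geq2$. Put
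\[
 Y=\frac m{100N},\qquad B=Y^2b+(m+1)\beta,\qquad
 E_*=(s-3)^m\exp\bigl(Y^2b_*+(m+1)\beta_*\bigr).
\]
The function $E_*$ is single-valued and holomorphic on $\C\setminus\{0\}$, and $sE_*(s)\to1$ at infinity.

Let $Q$ be the Taylor polynomial of $B$ of degree $m+1$ at $0$. By Lemma~\ref{lem:b}(i), $b_{j-1}/j\leq Cb_j$, so the coefficient of $(-s)^j$ in $B$ is $Y^2b_j(1+O(1/m))$, uniformly in $j$. As $b_j\leq b_0N^j/j!$, it follows that $|Q-B|\leq\e^{-m}$ for $|s|\leq3Y$.

\smallskip
\emph{The sizes of $E$ and $E_*$.}
For $|s|\geq1$ and $|s-3|\geq1$ we have $\log|1-3/s|=O((1+|x|)/|s|^2)$. If also $x\geq-1$ and $|s|\leq3Y$, then
\[
 \log|sE(s)|=Y^2\Re b(s)+O\bigl(m(1+|x|)/|s|^2\bigr).
\]
Lemma~\ref{lem:b}(iii) gives, for large $m$ and $|s|\leq3Y$,
\begin{align}
 |sE(s)|&\geq\exp(cY^2x/|s|^2)&&(x\geq1,\ |s-3|\geq1),\label{eq:E-large}\\
 |sE(s)|&\leq\exp(-cY^2/|s|^2)&&(x=-x_0,\ |y|\geq y_0).\label{eq:E-small}
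\end{align}
In the same way, uniformly for $|s|\geq\sqrt Y$ as $m\to\infty$,
\begin{equation}\label{eq:Estar}
 \log|sE_*(s)|=\frac{Y^2}{|s|^2}\bigl(x+o(1+|x|)\bigr).
\end{equation}
Since $N\geq10$, we also have
\begin{equation}\label{eq:ratio}
 E/E_*=1+O(\e^{-m}+Y^{-3}\e^{-2x})
 \qquad(\sqrt Y\leq|s|\leq3Y,\ x\geq-1).
\end{equation}

\smallskip
\emph{Two paths on which $E$ is small.}
Let $\mu=\mu(r)=\min(Nr,m+1)$, and consider the numbers $b_jr^j$, $0\leq j\leq m+1$, as $\min(r,m)\to\infty$. Fix $0<\delta<1$. By Lemma~\ref{lem:b}(i), they eventually increase at least at a fixed geometric rate for $j\leq(1-\delta)\mu$, and decrease at least at such a rate for $j\geq(1+\delta)\mu$. The indices with $|j-\mu|>2\delta\mu$ therefore carry a proportion $o(1)$ of their sum. As $\delta$ is arbitrary,
\begin{equation}\label{eq:concentration}
 Q(-r\e^{i\theta})=Q(-r)\bigl(\e^{i\mu\theta}+o(1)\bigr)
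 \qquad\text{uniformly for }|\theta|\leq2\pi/\mu.
\end{equation}

Fix a large constant $r_1$, and define a path $\gamma$ from $s_0=-x_0+iy_0$ as follows. It first follows the curve $-x+i\vartheta(x)$ until it meets $|s|=r_1$. The meeting point is $-r_1\e^{-i\theta}$, where $Nr_1\theta\to\pi$ as $r_1\to\infty$. It then follows a short arc of that circle to $-r_1\e^{-i\pi/(Nr_1)}$. Finally it follows the curve $-r\e^{-i\pi/\mu(r)}$, $r\geq r_1$, which eventually coincides with the upper ray of $\Gamma$.

The first piece is a fixed compact set on which $\Re b<0$, so $|E|\leq\e^{-cY^2}$ there. On the other two pieces, \eqref{eq:concentration} gives $\Re Q(s)\leq-\frac12Q(-|s|)\leq-cY^2|s|$. Hence
\begin{equation}\label{eq:tails}
 \int_{\gamma\cup\bar\gamma}(1+|u|)\,|E(u)|\,|du|\leq\e^{-cY^2}.
\end{equation}
Both $\gamma$ and its conjugate $\bar\gamma$ lie in the left half-plane. In the definition of $J$ we may therefore replace $\Gamma$ by the path that comes in along $\bar\gamma$, follows the segment $[\bar s_0,s_0]$, and leaves along $\gamma$.

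\smallskip
\emph{Evaluation of $J$.}
Let $x\geq1$. Put $Z=3Y$ if $|s|\leq2Y$, and $Z=Y$ otherwise. We replace the segment $[\bar s_0,s_0]$ by a detour. It descends from $\bar s_0$ along $\Re u=-x_0$ to the circle $|u|=Z$, follows that circle counterclockwise until it meets the same line again, and descends to $s_0$. If $|s|<Z$, the pole contributes the term $E(s)$ to $J(s)$.

On the part of the detour where $|u|\geq\sqrt Y$, replace $E$ by $E_*$. Complete this part to a closed curve by adding the arc $|u|=\sqrt Y$, $\Re u\leq-x_0$. The closed curve is simple and winds once around $0$, and it encloses $s$ exactly when $|s|<Z$. By Cauchy's formula for the exterior domain, the integral of $E_*(u)/(2\pi i(s-u))$ over it is $0$ if $|s|<Z$, and $E_*(s)$ if $|s|>Z$.

On all these paths $|s-u|\geq1$, and so $|s/(s-u)|\leq1+|u|$. There are four sources of error in $sJ(s)$. The paths $\gamma,\bar\gamma$ are covered by~\eqref{eq:tails}. The vertical pieces with $|u|\leq\sqrt Y$ contribute $O(\e^{-cY})$ by~\eqref{eq:E-small}, and so does the added arc, by~\eqref{eq:Estar}. Where $E$ was replaced by $E_*$, \eqref{eq:Estar} gives $|uE_*(u)|\leq C\e^{2\Re u}$, and then~\eqref{eq:ratio} gives
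\[
 |u|\,|E(u)-E_*(u)|\leq C(\e^{6Y-m}+Y^{-3})\leq CY^{-3}
\]
on a path of length $O(Y)$. Altogether, for $x\geq1$,
\[
 sJ(s)=O(Y^{-2})+
 \begin{cases}
 sE(s),&|s|\leq2Y,\\
 sE_*(s),&|s|>2Y.
 \end{cases}
\]
By~\eqref{eq:E-large} and~\eqref{eq:Estar}, the main term has modulus at least $1$ when $|s-3|\geq1$, and at least $\e^{cm^2}$ when $|s-3|=1$. This proves the last two assertions. Letting $s\to+\infty$ gives $\frac1{2\pi i}\int_\Gamma E=1+O(Y^{-2})\neq0$.
\end{proof}

\section{Truncated exponentials and the conclusion}

It remains to realize $J$ as a limit of rescaled Taylor sections.

\begin{proposition}\label{prop:upper}
If $m$ is sufficiently large and $n\geq n_0(m)$, then $\Delta_{n,m}\leq C\e^{-cm^2}$.
\end{proposition}

\begin{proof}
Fix $m$ and take $Q,E,J$ from Proposition~\ref{prop:model}. The expression $-Q'(-1/\tau)/\tau$ is continuous for $\tau>0$ and tends to $+\infty$ as $\tau\to0$. For all large $n$ we can therefore choose $\tau=\tau(n)$, tending to $0$, so that
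\[
 -Q'(-1/\tau)/\tau=\nu:=n+m+1.
\]
Put $t=1+\tau s$ and $t_0=1+3\tau$, and define
\[
 Q_\tau(s)=Q(0)+\int_0^s\frac{Q'(u)}{1+\tau u}\,du,
 \qquad E_\tau(s)=(s-3)^m\e^{Q_\tau(s)}.
\]
The integrand has residue $-\nu$ at its only pole. Hence
\[
 E_\tau=\kappa\,t^{-\nu}(1-t/t_0)^m\e^{P(t)},
\]
where $\kappa\neq0$ is a constant and $P$ is a polynomial of degree at most $m$ with $P(0)=0$. Let $F$ be the polynomial of degree at most $n+m$ determined by
\begin{equation}\label{eq:section}
 F(t)\equiv(1-t/t_0)^m\e^{P(t)}\pmod{t^{n+m+1}}.
\end{equation}
Let $\Gamma_\tau$ consist of the part of $\Gamma$ on which $\Re t\geq0$, closed up by the semicircle $|t|=\tan\phi$, $\Re t\leq0$. This curve lies in $|t|\leq1$ and winds once around $t=0$. For $|t|>1$, its Cauchy integral is the principal part of $E_\tau$ at that point:
\[
 J_\tau(s):=\frac1{2\pi i}\int_{\Gamma_\tau}\frac{E_\tau(u)}{s-u}\,du=\kappa\,t^{-\nu}F(t).
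\]

To pass to the limit, we check that
\begin{equation}\label{eq:domination}
 \Re Q_\tau(s)\leq C_m-c_m|s|^{m+1}\qquad(s\in\Gamma_\tau).
\end{equation}
Integrate from $0$ along the appropriate half of $\Gamma_\tau$, where $|t|\geq c_m$. The lower terms of $Q'$ contribute $O_m(1+|s|^m)$. The leading term contributes a fixed positive multiple of
\[
 \tau^{-m-1}\Phi(-\tau s),\qquad\Phi(v)=\int_0^v\frac{\zeta^m}{1-\zeta}\,d\zeta.
\]
In the variable $v=-\tau s$, the curve does not depend on $\tau$, and by symmetry we need only consider its upper half. On the segment $v=r\e^{i\phi}$, $0<\Re v<1$, we have $\partial_r\Re\Phi=-r^m\Re\,(1-v)^{-1}<0$. On the arc $v=1+\e^{i\theta}\tan\phi$, the angle $\theta$ decreases from $\pi/2$ to $0$, and $\partial_\theta\Re\Phi=\Im(v^m)\geq0$, because $0\leq\arg v\leq\arcsin(\tan\phi)\leq\pi/m$ for large $m$. Thus $\Re\Phi<0$ on the curve except at $0$. Near $0$ it is asymptotic to $-|v|^{m+1}/(m+1)$. So $\Re\Phi\leq-c_m|v|^{m+1}$, which proves~\eqref{eq:domination}.

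Suppose that $|1+\tau s|\geq1+\tau$ and $u\in\Gamma_\tau$. Then $|s-u|\geq1$, and hence $|s/(s-u)|\leq1+|u|$. By~\eqref{eq:domination} and dominated convergence, $J_\tau\to J$ locally uniformly on $\{x>0\}$, and $\int_{\Gamma_\tau}E_\tau\to\int_\Gamma E\neq0$. In particular, $F$ has degree exactly $n+m$ for large $n$. For the same reason,
\[
 s_\tau J_\tau(s_\tau)\longrightarrow\frac1{2\pi i}\int_\Gamma E\neq0
 \qquad\text{whenever }s_\tau\to\infty\text{ and }|1+\tau s_\tau|\geq1+\tau.
\]
It follows that, for large $n$, $J_\tau$ has no zero with $|t|\geq1+\tau$ and $|s-3|\geq1$. Indeed, a sequence of such zeros would have to be bounded, and a limit point would be a zero of $J$ with $x\geq1$ and $|s-3|\geq1$.

On the circle $|s-3|=1$ we have $|J_\tau/E_\tau-1|\leq2\e^{-cm^2}$ for large $n$. By Rouch\'e's theorem, $J_\tau$ has exactly $m$ zeros $s_1,\dots,s_m$ inside it. The other $n$ zeros $t_1,\dots,t_n$ of $F$ satisfy $0<|t_j|<1+\tau$. Define
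\[
 z_j=(1+\tau)/t_j\qquad(1\leq j\leq n),
\]
so that $|z_j|>1$.

Let $m<k\leq m+n$. Comparing coefficients of $t^k$ in the logarithm of~\eqref{eq:section}, we see that the sum of $t^{-k}$ over all zeros of $F$ is $mt_0^{-k}$. With $\psi(s)=((1+\tau)/(1+\tau s))^k$, the argument principle and an integration by parts give
\[
 p_k(z)=m\psi(3)-\sum_{j=1}^m\psi(s_j)
 =\frac1{2\pi i}\int_{|s-3|=1}\psi'(s)\log\frac{J_\tau(s)}{E_\tau(s)}\,ds.
\]
Since $|\psi|\leq1$ on $\{x\geq1\}$, Cauchy's estimate gives $|\psi'|\leq1$ on the circle, for every $k$. Hence $|p_k(z)|\leq C\e^{-cm^2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part~(a) is Proposition~\ref{prop:lower}. The power sums of the $(n+m+1)$th roots of unity vanish for $1\leq k\leq n+m$, so deleting any $m+1$ of these roots shows that $\Delta_{n,m}\leq m+1$. After an increase of $C$, this proves~(b) for the finitely many $m$ not covered by Proposition~\ref{prop:upper}. Taking $m=1$ in~(a) and in the bound $\Delta_{n,m}\leq m+1$ gives the last assertion.
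\end{proof}

\begin{remark}
For $n\geq2$, part~(a) fails if the range contains only $n-1$ exponents. The homogeneous equations $p_{m+1}=\dots=p_{m+n-1}=0$ have a nonzero solution in $\C^n$. By the Vandermonde determinant none of its coordinates vanishes, so it can be scaled to satisfy $|z_j|\geq1$. Our argument does not give the best constant in $\Delta_n\geq c$, and it does not show that $\Delta_n$ converges.
\end{remark}

\section*{Disclosure of automated assistance}
The proofs and the text were produced by the AI model Claude. No step relies on machine computation. The paper has not been formally verified or independently refereed.

\begin{thebibliography}{9}

\bibitem{Bloom973}
T.~F. Bloom, \emph{Erd\H{o}s Problem \#973}, \url{https://www.erdosproblems.com/973}.

\bibitem{EZ}
H.~Ehlich and K.~Zeller, Schwankung von Polynomen zwischen Gitterpunkten, \emph{Math. Z.} \textbf{86} (1964), 41--44.

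\bibitem{Erdos65}
P.~Erd\H{o}s, Some recent advances and current problems in number theory, in \emph{Lectures on Modern Mathematics}, Vol.~III, Wiley, New York, 1965, pp.~196--244.

\bibitem{Hayman74}
W.~K. Hayman, Research problems in function theory: new problems, in \emph{Proceedings of the Symposium on Complex Analysis (Canterbury, 1973)}, London Math. Soc. Lecture Note Ser.~12, Cambridge Univ. Press, 1974, pp.~155--180.

\bibitem{LYZ}
Y.~Luo, R.~Yang and K.~Zhu, Exterior power sums, arXiv:2607.22017 (2026).

\bibitem{Ransford}
T.~Ransford, \emph{Potential Theory in the Complex Plane}, Cambridge Univ. Press, 1995.

\bibitem{TWHC}
X.~Tan, Q.~Wang, W.~Huang and K.~Chen, Residual bounds for Schur-stable polynomials, arXiv:2608.02043 (2026).

\bibitem{Turan84}
P.~Tur\'an, \emph{On a New Method of Analysis and Its Applications}, Wiley-Interscience, New York, 1984.

\bibitem{Zalcman}
L.~Zalcman, A heuristic principle in complex function theory, \emph{Amer. Math. Monthly} \textbf{82} (1975), 813--817.

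\end{thebibliography}

\end{document}
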